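# The Multiple-Antenna Gaussian Multiple Access Channel Without Decoding Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**—The capacity region of the $K$-user multiple-antenna Gaussian multiple access channel (GMAC) is usually reached by time-sharing among $K!$ decoding orders, each with $K$ sequential stages. We show that neither the orders nor the $K$ stages are needed. First, the dominant face of the region is parametrized in closed form by the diagonal of one matrix logarithm, which is the gradient of a convex function of $K$ real priorities. Second, we determine how much sequential decoding is necessary. Consider superposition schemes that decode all users in parallel in each round, with $N$ receive antennas and signal-to-noise ratio $\Gamma$. For large parameters, the worst-case number of rounds needed to give every user a fraction $1-\varepsilon$ of its target rate is $\Theta(\varepsilon^{-2}\log\Gamma\log N)$, however many users there are. Third, under per-user power constraints, the covariance matrices and priorities that maximize an $\alpha$-fair objective can be found, within a factor $1-\varepsilon$, in time nearly linear in $K$.

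## I. Introduction

In a GMAC, independent users transmit to one receiver. For fixed input covariance matrices the achievable rates form a polymatroid. Its corners correspond to the orders of successive interference cancellation (SIC) [1]. A linear rate objective is maximized at a corner, and the covariance matrices then follow from a convex program [2], [3]. Fairness objectives and prescribed rates usually lead to points between the corners.

Calabuig, Gohary and Yanikomeroglu [4] characterized the optimum for such objectives and gave an iterative algorithm. Each iteration solves a problem with one time-sharing variable for each of the $K!$ orders. The ellipsoid method avoids this enumeration [3], but its iteration bound grows polynomially with $K$. Its output is still a schedule of decoding orders, as is that of recent solvers [5]. Thus both computing the optimum and decoding it become harder as users are added.

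Rate splitting removes time-sharing at the price of up to $2K-1$ sequential stages [6], [7]. Cao and Yeh [8] showed, for scalar Gaussian and discrete channels, that particular rate vectors can be approached with layers that are decoded in parallel across users. For multiple-antenna receivers, Liu *et al.* [9] analyzed iterative linear detection along a family of variance profiles. They showed that the family reaches the sum capacity and the corners for every $K$, and the whole region for $K\le3$.

This paper removes the decoding orders from the description of the region, from the receiver and from the algorithm.

1. Theorem 1 gives a closed form for the whole dominant face, for any numbers of users and antennas. In particular, the profiles of [9] cover this face for every $K$.
2. Theorems 2 and 3 give matching upper and lower bounds on the number of parallel decoding rounds. The upper bound also holds for dirty-paper coding on the broadcast channel.
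3. Theorem 4 gives a nearly linear-time algorithm for $\alpha$-fair objectives. These include completion time and proportional fairness, the two objectives used as examples in [4].

Several ideas are borrowed. The logistic profile of Section III is that of [9]. That a $K$-parameter family of path integrals can cover a base polytope is in the spirit of the theorem of Monderer, Samet and Shapley on weighted Shapley values [10]. Our convex function is related to the potential of Hart and Mas-Colell [11] and to Bach's extension of continuous submodular functions [12]. The algorithm combines Frank–Wolfe steps [13] with a monotone iteration of the type used in power control [14].

Section II presents the model. Section III gives the closed form, Section IV studies the number of rounds, and Section V presents the algorithm. The proofs are in the appendices.

*Notation:* Logarithms are natural. The symbols $\oplus$ and $\preceq$ denote the direct sum and the positive semidefinite order, and $\|\cdot\|$ is the spectral norm of a matrix. Vector inequalities are componentwise. Integrals without limits are over $\mathbb R$.

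## II. System Model and Optimization

The receiver has $N$ antennas and user $k$ has $N_k$. The received signal is
$$\mathbf y=\sum_{k=1}^K H_k\mathbf u_k+\mathbf z,\qquad \mathbf z\sim\mathcal{CN}(0,I),$$
and the matrices $H_k$ are fixed and known. The composite covariance matrix $Q=Q_1\oplus\cdots\oplus Q_K$ belongs to a compact convex set $\mathcal P$ of positive semidefinite matrices. Put
$$B_k=H_kQ_k^{1/2},\qquad A_k=B_kB_k^\dagger,\qquad B=[B_1\ \cdots\ B_K].$$
We say that the signal-to-noise ratio (SNR) is at most $\Gamma$ if $\|\sum_kA_k\|\le\Gamma$ for all $Q\in\mathcal P$.

Let $f(\mathcal S)=\log\det(I+\sum_{k\in\mathcal S}A_k)$ and $C=f(\{1,\dots,K\})\le N\log(1+\Gamma)$. Define
$$\mathcal C(Q)=\Big\{R\ge0:\ \sum_{k\in\mathcal S}R_k\le f(\mathcal S)\ \text{ for all }\mathcal S\Big\}.$$
The capacity region is $\mathcal C=\bigcup_{Q\in\mathcal P}\mathcal C(Q)$ [2]. The *dominant face* $\mathcal D(Q)$ consists of the points of $\mathcal C(Q)$ with $\sum_kR_k=C$. Every point of $\mathcal C(Q)$ is dominated by a point of $\mathcal D(Q)$ [1].

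In an *$L$-round scheme*, user $k$ superposes $L$ independent Gaussian layers with covariance matrices $Q_{k1},\dots,Q_{kL}$. Their sum is $Q_k$, for some $Q\in\mathcal P$. In round $\ell$, the $\ell$-th layers of all users are decoded in parallel by single-user decoders that treat every other undecoded layer as noise. These layers are then subtracted. With
$$M_\ell=I+\sum_k\sum_{j\ge\ell}H_kQ_{kj}H_k^\dagger,$$
user $k$ achieves the rate
$$\sum_{\ell=1}^L\Big[\log\det M_\ell-\log\det\big(M_\ell-H_kQ_{k\ell}H_k^\dagger\big)\Big].\tag{1}$$
There is no time-sharing. Ordinary SIC is a special case with $L=K$.

## III. A Closed Form for the Capacity Region

### A. Characterization of the dominant face

Assign a *priority* $w_k\in\mathbb R$ to each user. Let $E_k$ be the projection onto the $N_k$ coordinates of user $k$, and let $W=\sum_kw_kE_k$. Define
$$Z(w)=e^{W/2}\,(I+B^\dagger B)\,e^{W/2},$$
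$$R_k(w)=\operatorname{tr}\big[E_k\log Z(w)\big]-N_kw_k,\tag{2}$$
$$\Phi(w)=\tfrac12\|\log Z(w)\|_F^2-\tfrac12\|W\|_F^2 .$$
We write $R(w,Q)$ when $Q$ varies. Join users $j\ne k$ by an edge if $B_j^\dagger B_k\neq0$. Let $V$ be the space of vectors $w$ that sum to zero on each connected component of this graph.

**Theorem 1.** *The function $\Phi$ is convex and $\nabla\Phi(w)=R(w)$. The image of $w\mapsto R(w)$ is exactly the relative interior of $\mathcal D(Q)$, and the restriction of this map to $V$ is a diffeomorphism onto it. Consequently, $\mathcal C$ is the closure of*
$$\{R:\ 0\le R\le R(w,Q)\ \text{ for some } w\in\mathbb R^K,\ Q\in\mathcal P\}.$$

*Proof:* The Hessian of $\Phi$ is a graph Laplacian, and $\Phi$ dominates the support function of $\mathcal D(Q)$. See Appendix A. ∎

**Remark 1.** The $K!$ time-sharing variables of [4] can therefore be replaced by at most $K-1$ unconstrained variables, without changing the infimum of any continuous nonincreasing objective. The priorities of a point $R^*$ in the relative interior of $\mathcal D(Q)$ minimize the convex function $\Phi(w)-\langle R^*,w\rangle$. If $\mathcal P$ is not convex, Theorems 1 and 2 apply separately in each of the at most $K+1$ time slots used in [4]. □

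### B. Interpretation as rate splitting

Let $\sigma(u)=1/(1+e^{-u})$. Its derivative $\omega=\sigma(1-\sigma)$ is an even probability density. Suppose that, at a continuous decoding time $t$, the undecoded fraction of the signal of user $k$ is
$$x_k(t)=\sigma(w_k-t).$$
All users then follow the same profile, delayed by their priorities. Put
$$M(t)=I+\sum_kx_k(t)A_k,\qquad F(t)=\log\det M(t),\qquad \tau_k(t)=\operatorname{tr}\big[M(t)^{-1}A_k\big].$$

**Proposition 1.** *We have*
$$R_k(w)=\int\omega(t-w_k)\,\tau_k(t)\,dt,\qquad \Phi(w)=\int\big[F(t)-C\,\mathbf 1_{t<0}\big]dt.\tag{3}$$
*Moreover,*
$$F(t)\ge\sum_kx_k(t)R_k\quad\text{for all }R\in\mathcal C(Q).\tag{4}$$

*Proof:* See Appendix A. ∎

Thus (2) is the rate of an infinitely fine layering. For example, equal priorities give $R_k=\operatorname{tr}[E_k\log(I+B^\dagger B)]$. When $N=1$, this divides the sum rate in proportion to the received powers.

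### C. Problems with linear rate objectives

The next result shows that every $R(w)$ nearly maximizes a weighted sum rate with explicit weights. For $\eta\in(0,\frac12]$, put $\mu_k=e^{\eta w_k}$ and define
$$\Lambda(w,Q)=\int\eta e^{\eta t}F(t)\,dt,\qquad s_k(w,Q)=\int e^{\eta u}\,\omega(u)\,\tau_k(w_k+u)\,du.\tag{5}$$

**Proposition 2.** *Let $\kappa=(2+2\Gamma)^{2\eta}$. Then:*

1. *$\langle\mu,R\rangle\le\Lambda(w,Q)=\langle\mu,s(w,Q)\rangle$ for all $R\in\mathcal C(Q)$;*
2. *$s(w,Q)\le\kappa\,R(w,Q)$;*
3. *$\Lambda$ is concave in $Q$, and $\langle\mu,s(w',Q)\rangle\le\Lambda(w,Q)$ for all $w'$.*

*Proof:* See Appendix B. ∎

By the first two items, $R(w)$ maximizes $\langle\mu,\cdot\rangle$ over $\mathcal C(Q)$ within the factor $\kappa$. This factor does not depend on $K$.

## IV. The Number of Decoding Rounds

### A. Achievability

Sampling the profile gives a scheme with finitely many rounds.

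**Proposition 3.** *Suppose that the priorities lie in an interval of length $T$, and let $\delta\in(0,1]$. Then an $L$-round scheme achieves rates at least $e^{-\delta}R(w,Q)$, with*
$$L\le3+\delta^{-1}\big[T+\log(1+\Gamma)+2\log(1/\delta)\big].$$
*Scalar codes and linear minimum mean-square error (MMSE) filters suffice.*

The priorities in Theorem 1 diverge near the boundary of the face. The main point of the next theorem is that a small loss of rate confines them to a short interval.

**Theorem 2.** *There is an absolute constant $c_1$ with the following property. For every GMAC with SNR at most $\Gamma$, every $R^*\in\mathcal C$ and every $\varepsilon\in(0,\frac12]$, an $L$-round scheme achieves rates at least $(1-\varepsilon)R^*$ with*
$$L\le\frac{c_1}{\varepsilon^{2}}\,\log(2+\Gamma)\,\log\frac{2+N\log(1+\Gamma)}{\varepsilon}.\tag{6}$$

*Proof:* We minimize a tilt of $\Phi$ over a box. Proposition 2 shows that the users on the upper boundary of the box see almost no interference. See Appendix C for this proof and that of Proposition 3. ∎

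The guarantee holds for each user separately, however small its rate. The bound does not involve $K$ or the $N_k$.

### B. Converse

**Theorem 3.** *There is an absolute constant $c_2>0$ with the following property. Let $0<\varepsilon\le10^{-5}$, $\Gamma\ge\varepsilon^{-11}$ and $N\ge\varepsilon^{-2}$. There is a GMAC with $N$ receive antennas, single-antenna users, individual power constraints and SNR at most $\Gamma$, and a vector $R^*\in\mathcal C$ with equal entries, such that every $L$-round scheme with rates at least $(1-\varepsilon)R^*$ has*
$$L\ge\frac{c_2}{\varepsilon^{2}}\,\log\Gamma\,\log N .$$

*Proof:* Groups of users are placed on a tree. Along some path of the tree, the groups must be decoded one after another, and most of them need many rounds. See Appendix D. ∎

**Remark 2.** If in addition $N\ge\log\Gamma$, the last logarithm in (6) is $O(\log N)$. The worst-case number of rounds is then
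$$\Theta\big(\varepsilon^{-2}\log\Gamma\,\log N\big).$$
The converse allows arbitrary layer powers. It concerns the schemes of Section II, and does not cover joint decoding or time-sharing. □

### C. The broadcast channel

Consider the broadcast channel with matrices $H_k^\dagger$ and total power $P$. Its capacity region equals $\mathcal C$ for $\mathcal P=\{Q\succeq0:\operatorname{tr}Q\le P\}$ [15], [16].

**Corollary 1.** *Every point of this region is achieved within the factor $1-\varepsilon$ by dirty-paper coding in $L$ stages, where $L$ satisfies (6) with $\Gamma=P\max_k\|H_k\|^2$. Each stream is precoded only against streams of earlier stages.*

*Proof:* We apply uplink–downlink duality [17] to the scalar streams of Proposition 3. See Appendix C. ∎

## V. Algorithm Description and Convergence Analysis

Fix $\alpha>0$ and positive weights $v_k$ that sum to one. The $\alpha$-fair problem is to maximize
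$$m(R)=\Big(\sum_kv_kR_k^{1-\alpha}\Big)^{1/(1-\alpha)}$$
over $\mathcal C$, where $m(R)=\prod_kR_k^{v_k}$ for $\alpha=1$. Proportional fairness is the case $\alpha=1$, and total completion time is the case $\alpha=2$. Let $m^*$ be the maximum.

We are given $Q^0\in\mathcal P$ and $\rho\ge1$ such that $Q\preceq\rho Q^0$ for all $Q\in\mathcal P$. For per-user trace constraints, uniform power allocation gives $\rho=\max_kN_k$. For a general $\mathcal P$ that contains a positive definite matrix, the maximizer of $\log\det Q$ gives $\rho=\sum_kN_k$. We assume that $a_k^0=\operatorname{tr}(H_kQ_k^0H_k^\dagger)>0$ for all $k$, since other users have rate zero.

### A. Proposed algorithm

For $\varepsilon\in(0,\frac1{10}]$, set
$$\eta=\frac{\varepsilon}{2\log(2+2\Gamma)},\qquad \theta=\frac{\varepsilon^3}{20(1+\alpha)\rho^2},\qquad \xi=\frac{\theta\varepsilon}{40},\qquad \zeta=\min\Big\{\frac\varepsilon{10},\frac{\xi\eta}{4\alpha(\alpha+\eta)}\Big\},$$
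$$\Xi=\max_k\Big\{\frac1{v_k},\frac{1+\Gamma}{\varepsilon a_k^0},\frac{2N(1+\Gamma)}{\varepsilon}\Big\},\qquad r_0=(1+\alpha)\log\Xi,$$
$$I_1=\Big\lceil\frac{2(1+\log\rho)}{\theta\varepsilon}\Big\rceil,\qquad I_2=\Big\lceil\Big(1+\frac\alpha\eta\Big)\log\frac{2r_0}{\xi}\Big\rceil.$$
The gradient $G=\nabla_Q\Lambda$ has the blocks
$$G_k=\int\eta e^{\eta t}x_k(t)\,H_k^\dagger M(t)^{-1}H_k\,dt.\tag{7}$$
The algorithm uses approximations with $e^{-\zeta}s\le\hat s\le e^{\zeta}s$ and $e^{-\zeta}G\preceq\hat G\preceq e^{\zeta}G$.

**Algorithm 1.** Set $Q=Q^0$. For $i=0,\dots,I_1$:

1. Set $w=0$. Repeat $I_2$ times, for all users simultaneously,
$$w_k\leftarrow\frac{\alpha w_k+\log v_k-\alpha\log\hat s_k(w,Q)}{\alpha+\eta}.$$
2. Record $(w,Q)$ and $m(\hat s(w,Q))$.
3. Find $\hat Q\in\mathcal P$ that maximizes $\langle\hat G,\hat Q\rangle$, and put $Q'=(1-\varepsilon)\hat Q+\varepsilon Q^0$.
4. Set $Q\leftarrow(1-\theta)Q+\theta Q'$.

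Return the recorded pair with the largest value.

### B. Convergence analysis

Let $\bar N=\max\{N,N_1,\dots,N_K\}$, and let $\tilde O$ hide powers of $\log(\Xi\rho(1+\alpha))$. We count operations on real numbers, including exponentials and logarithms.

**Theorem 4.** *Algorithm 1 returns $Q\in\mathcal P$ and $w$ with $m(R(w,Q))\ge e^{-6\varepsilon}m^*$. It uses $I_1+1$ linear maximizations over $\mathcal P$ and*
$$\tilde O\big((1+\alpha)^3\rho^2\varepsilon^{-6}\,K\bar N^3\big)$$
*other operations. If $\rho=1$, one execution of step 1 suffices, and the cost is $\tilde O((1+\alpha)^2\varepsilon^{-2}K\bar N^3)$.*

*Proof:* Step 1 contracts a residual in the maximum norm. Steps 3 and 4 increase the objective by a fixed factor until it is nearly optimum. See Appendix E. ∎

**Remark 3.** Under per-user trace constraints, step 3 is one eigenvector computation per user, so the total cost is nearly linear in $K$. Single-antenna users with individual constraints have $\rho=1$. The returned priorities satisfy $|w_k|\le3r_0/\eta$, so Proposition 3 turns the output into an explicit scheme with $\tilde O((1+\alpha)\varepsilon^{-2})$ rounds, at a further loss of $e^{-\varepsilon}$. The cost is polynomial in $1/\varepsilon$, so ellipsoid methods remain preferable when very high accuracy is required. □

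## VI. Conclusion

One real priority per user can replace the decoding orders and time-sharing parameters of the multiple-antenna GMAC. The resulting rates have a closed form and cover the dominant face. They can be approached with a number of parallel decoding rounds that is independent of the number of users and, for large parameters, optimum in the worst case up to a constant factor. Under per-user constraints, fair operating points can be computed in nearly linear time. We do not know whether time-sharing can reduce the order of the number of rounds, or whether nearly linear time is possible under a sum-power constraint.

## Appendix A: Proofs of Proposition 1 and Theorem 1

All integrands below decay exponentially, locally uniformly in $w$, so we may differentiate under the integrals.

### A. Proof of Proposition 1

Let $X=\sum_kx_k(t)E_k=e^W(e^W+e^tI)^{-1}$. We have $\det M(t)=\det(I+XB^\dagger B)$, and $e^W(I+B^\dagger B)$ is similar to $Z$. Hence
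$$F(t)=\log\det(Z+e^tI)-\log\det(e^W+e^tI).\tag{8}$$
Since $\partial Z/\partial w_k=\frac12(E_kZ+ZE_k)$, differentiating (8) in $w_k$ gives
$$\omega(t-w_k)\tau_k(t)=\operatorname{tr}\big[E_kZ(Z+e^tI)^{-1}\big]-N_k\,\sigma(w_k-t).$$
For real $a$,
$$\int[\sigma(a-t)-\mathbf 1_{t<0}]\,dt=a.\tag{9}$$
Applying (9) to $w_k$ and to the eigenvalues of $\log Z$ gives the first identity in (3).

By (9), the function
$$a\mapsto\int\big[\log(e^a+e^t)-t\,\mathbf 1_{t\ge0}-a\,\mathbf 1_{t<0}\big]dt$$
has derivative $a$, so it equals $a^2/2$ plus a constant. Sum it over the eigenvalues of $\log Z$ and subtract its sum over those of $W$. Since $\operatorname{tr}\log Z-\operatorname{tr}W=C$, (8) gives the second identity in (3).

Finally, $x\mapsto\log\det(I+\sum_kx_kA_k)-\sum_kx_kR_k$ is concave. For $R\in\mathcal C(Q)$ it is nonnegative at the vertices of $[0,1]^K$, and hence on the whole cube. This is (4). ∎

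### B. Proof of Theorem 1

*Step 1: The rates lie on the face.* For a set $\mathcal S$, let $M_{\mathcal S}(t)=I+\sum_{k\in\mathcal S}x_k(t)A_k\preceq M(t)$. Since $x_k'(t)=-\omega(t-w_k)$, (3) gives
$$\sum_{k\in\mathcal S}R_k(w)\le-\int\frac{d}{dt}\log\det M_{\mathcal S}(t)\,dt=f(\mathcal S),$$
with equality for the set of all users. Also $R(w)\ge0$. Hence $R(w)\in\mathcal D(Q)$.

*Step 2: Convexity.* By (3), $\nabla\Phi=R$. For $j\neq k$,
$$\frac{\partial R_k}{\partial w_j}=-\int\omega(t-w_j)\,\omega(t-w_k)\,\big\|B_j^\dagger M(t)^{-1}B_k\big\|_F^2\,dt\le0.\tag{10}$$
Adding a constant to all priorities does not change $R$. Thus the Hessian has zero row sums, and is a weighted graph Laplacian. It is therefore positive semidefinite.

If $B_j^\dagger B_k\ne0$, then (10) is negative, because $M(t)\to I$ as $t\to\infty$. Different components of the graph occupy orthogonal subspaces, which $M(t)$ preserves. So (10) vanishes between components. The kernel of the Hessian is therefore $V^\perp$, the space of vectors that are constant on each component.

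*Step 3: The affine hull.* The function $f$ is additive over components. On $\mathcal D(Q)$, the rates of each component therefore have a constant sum, so $\mathcal D(Q)$ lies in a translate of $V$. By Step 2, $R(w)$ depends only on the projection of $w$ onto $V$, and the Hessian is positive definite on $V$. Hence $R|_V$ is an injective local diffeomorphism into this translate. It follows that the translate is the affine hull of $\mathcal D(Q)$, and that the image lies in the relative interior.

*Step 4: Surjectivity.* For $R\in\mathcal D(Q)$, (3), (4) and (9) give $\Phi(w)\ge\langle R,w\rangle$. If $R^*$ is in the relative interior, there is thus a $c>0$ such that
$$\Phi(w)-\langle R^*,w\rangle\ge\max_{R\in\mathcal D(Q)}\langle R-R^*,w\rangle\ge c\|w\|_2\qquad(w\in V).$$
The left side therefore has a minimizer on $V$. At this point, $R(w)-R^*\in V\cap V^\perp=\{0\}$.

The description of $\mathcal C$ follows, since every point of $\mathcal C(Q)$ is dominated by a point of $\mathcal D(Q)$. ∎

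## Appendix B: Proof of Proposition 2

We use $\int e^{\eta u}\omega(u)\,du=\pi\eta/\sin(\pi\eta)\in[1,\pi/2]$.

*Item 1.* Integration by parts gives
$$\Lambda=-\int e^{\eta t}F'(t)\,dt=\sum_k\int e^{\eta t}\omega(t-w_k)\tau_k(t)\,dt=\langle\mu,s\rangle.$$
Similarly, $\int\eta e^{\eta t}x_k(t)\,dt=\int e^{\eta t}\omega(t-w_k)\,dt\ge\mu_k$. Now apply (4).

*Item 2.* We may assume that $A_k\neq0$. We have
$$\frac{\operatorname{tr}A_k}{1+\Gamma}\le\tau_k(t)\le\operatorname{tr}A_k.\tag{11}$$
Hence the probability density $\omega(u)\tau_k(w_k+u)/R_k(w)$ is at most $(1+\Gamma)\omega(u)$. Under this density, Jensen's inequality gives
$$\frac{s_k}{R_k(w)}=\mathrm E\,e^{\eta u}\le\big(\mathrm E\,e^{u/2}\big)^{2\eta}\le\Big(\frac\pi2(1+\Gamma)\Big)^{2\eta}\le\kappa.$$

*Item 3.* Concavity in $Q$ follows from that of $\log\det$. Regard $\Lambda$ as a function of $\mu$. Differentiating (5) gives $\partial\Lambda/\partial\mu_k=s_k$. In the definition of $s_k$,
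$$M(w_k+u)=I+\sum_j\sigma(w_j-w_k-u)A_j.\tag{12}$$
So $s_k$ is nonincreasing in $\mu_j$ for $j\ne k$, and is unchanged when $\mu$ is multiplied by a scalar. The symmetric matrix with entries $\mu_j\mu_k\,\partial s_k/\partial\mu_j$ is therefore a Laplacian. Hence $\Lambda$ is convex in $\mu$. With $\mu'_k=e^{\eta w'_k}$, item 1 yields
$$\Lambda(w,Q)\ge\Lambda(w',Q)+\langle\mu-\mu',s(w',Q)\rangle=\langle\mu,s(w',Q)\rangle.\qquad∎$$

## Appendix C: Proofs of Proposition 3, Theorem 2 and Corollary 1

### A. Proof of Proposition 3

Shift the priorities into $[0,T]$. Let $t_0=-\infty$ and $t_1=\log\delta$. Continue in steps of $\delta$ until the first point $t_{L-1}\ge T+\log((1+\Gamma)/\delta)$, and let $t_L=\infty$. This $L$ satisfies the stated bound. Put
$$Q_{k\ell}=\big[x_k(t_{\ell-1})-x_k(t_\ell)\big]Q_k,$$
so that $M_\ell=M(t_{\ell-1})$.

For $t_{\ell-1}\le t\le t_\ell$ we have $M_\ell\preceq e^\delta M(t)$:

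- On the first interval, $x_k(t)\ge1/(1+\delta)$.
- On a finite interval, $x_k(t)\ge e^{-\delta}x_k(t_{\ell-1})$.
- On the last interval, $M_L\preceq(1+\delta)I$.

Split each layer into scalar streams, one for each column of $H_kQ_{k\ell}^{1/2}$. A stream with column $b$, decoded by a linear MMSE filter, has rate $-\log(1-b^\dagger M_\ell^{-1}b)\ge b^\dagger M_\ell^{-1}b$. The streams of the layer therefore carry at least
$$\big[x_k(t_{\ell-1})-x_k(t_\ell)\big]\operatorname{tr}(M_\ell^{-1}A_k)\ge e^{-\delta}\int_{t_{\ell-1}}^{t_\ell}\omega(t-w_k)\tau_k(t)\,dt.$$
The left side is also a lower bound on the $\ell$-th term of (1). Summing over $\ell$ and using (3) completes the proof. ∎

### B. Proof of Theorem 2

Choose $Q$ with $R^*\in\mathcal C(Q)$. Put
$$a=\frac\varepsilon3,\qquad\eta=\frac{a}{4\log(2+2\Gamma)},\qquad t_*=\frac1\eta\log\Big(2+\frac{2C}{a^2}\Big),\qquad T=t_*+\log\frac1a.$$
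Then $1/\kappa=e^{-a/2}\ge1-a/2$. Let $w$ minimize $\Phi(w)-(1-a)\langle R^*,w\rangle$ over $[0,T]^K$. The optimality conditions are
$$R_k(w)\ge(1-a)R_k^*\ \text{ if }w_k<T,\qquad R_k(w)\le(1-a)R_k^*\ \text{ if }w_k>0.\tag{13}$$

The numbers $\mu_k-1$ are nonnegative and vanish when $w_k=0$. Proposition 2 and (13) therefore give
$$\Big(1-\frac a2\Big)\Lambda-C\le\sum_k(\mu_k-1)R_k(w)\le(1-a)\sum_k(\mu_k-1)R_k^*\le(1-a)\Lambda.$$
Thus $\Lambda\le2C/a$. Since $F$ is nonnegative and nonincreasing, $e^{\eta t}F(t)\le\Lambda$ for all $t$. It follows that $F(t_*)\le a$, and hence that $M(t)\preceq e^aI$ for $t\ge t_*$.

For a user with $w_k=T$, (3) now gives
$$R_k(w)\ge e^{-a}\,x_k(t_*)\operatorname{tr}A_k=\frac{e^{-a}}{1+a}\operatorname{tr}A_k\ge(1-2a)R_k^*,$$
because $R_k^*\le\log\det(I+A_k)\le\operatorname{tr}A_k$. Together with (13), this proves $R(w)\ge(1-2a)R^*$.

Proposition 3 with $\delta=a$ gives rates at least $(1-3a)R^*$. Its bound on $L$ implies (6), since $C\le N\log(1+\Gamma)$. ∎

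### C. Proof of Corollary 1

Take the scalar streams of the uplink scheme, and discard those of rate zero. Stream $i$ has power $p_i>0$, a unit transmit vector and a unit receive filter. Let $\Psi_{ij}$ be the power gain from stream $j\ne i$ to filter $i$ if $j$ is decoded in the same round as $i$ or later. Let $\Psi_{ij}=0$ otherwise. Let $D$ be diagonal, with $D_{ii}$ equal to the signal-to-interference-plus-noise ratio of stream $i$ divided by its direct gain.

Then $p=D(\Psi p+\mathbf 1)$, so $D\Psi$ has spectral radius less than one. Hence $q=(D^{-1}-\Psi^{\mathsf T})^{-1}\mathbf 1$ is nonnegative, and $\mathbf 1^{\mathsf T}q=\mathbf 1^{\mathsf T}p$.

In the downlink, exchange the transmit and receive vectors, use the powers $q$, and encode the rounds in reverse order. After dirty-paper coding against earlier stages, the remaining interference matrix is $\Psi^{\mathsf T}$. Since $q=D(\Psi^{\mathsf T}q+\mathbf 1)$, every stream keeps its rate. ∎

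## Appendix D: Proof of Theorem 3

*Step 1: The channel.* Put
$$b=\Gamma^{1/11}\ge\frac1\varepsilon,\qquad g=\log b,\qquad d=b^6,\qquad n=\Big\lfloor\frac1{600\varepsilon}\Big\rfloor,\qquad D=\Big\lfloor\log_2\frac Nn\Big\rfloor.$$
Then $n\ge166$ and $D\ge\frac12\log_2N$.

Take a complete binary tree with $D$ levels, and replace each vertex by a path of $n$ nodes, called a *segment*. The resulting rooted tree has a node set $\mathcal V$ with $|\mathcal V|\le N$. Assign one receive antenna to each node, with coordinate vector $e_v$. The other antennas receive only noise.

For $i\in\{0,1\}$, let $\Pi_i$ send $e_v$ to the vector of the parent of $v$ if $v$ is a non-root node whose depth has parity $i$. Let it send the other coordinate vectors to zero. Then $\Pi_i^2=0$ and $\|\Pi_i\|\le\sqrt2$. Define
$$U=(I+b\Pi_0)(I+b\Pi_1),\qquad h_v=\sqrt d\,Ue_v .$$
The column $Ue_v$ has entry $1$ at $v$ and entry $b$ at its parent. It is supported on $v$ and its ancestors. Every principal submatrix of $U$ thus has determinant one. Also $\|U\|,\|U^{-1}\|\le4b^2$, so
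$$d\|U\|^2\le\Gamma,\qquad\|U^{-1}\|^2\le\varepsilon d.\tag{14}$$

At each node $v$, place $n_0=\lceil\Gamma/\varepsilon\rceil$ users with channel $h_v$ and power limit $1/n_0$. By (14), the SNR is at most $\Gamma$. Let $R_k^*=(\log d)/n_0$ for every user.

By the Cauchy–Binet formula, any set of columns of $U$ has Gram determinant at least one. Hence
$$\log\det\Big(I+\sum_vx_vh_vh_v^\dagger\Big)\ge\log d\sum_vx_v$$
for $x\in\{0,1\}^{\mathcal V}$. By concavity, this holds on $[0,1]^{\mathcal V}$. It follows that $R^*\in\mathcal C$.

*Step 2: The decoding path.* Consider a scheme with rates at least $(1-\varepsilon)R^*$. Let $x_v(0)=1$. For $1\le\ell\le L$, let $x_v(\ell)$ be the total undecoded power of the users at $v$ before round $\ell$. Let $x_v(L+1)=0$, and interpolate linearly on $u\in[0,L+1]$. Put
$$M(u)=I+\sum_vx_v(u)h_vh_v^\dagger,\qquad\varphi_v(u)=h_v^\dagger M(u)^{-1}h_v=\frac1{x_v(u)+1/\gamma_v(u)}.$$
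Here $\gamma_v$ is the same quadratic form with the term of $v$ removed from $M$. Both $\varphi_v$ and $\gamma_v$ are nondecreasing in $u$. Define
$$\tilde R_v=\int_0^{L+1}\varphi_v(u)\,|dx_v|,\qquad\hat R_v=\int_0^{L+1}\varphi_v(\lfloor u\rfloor)\,|dx_v|,\qquad a_v=\tilde R_v-\hat R_v\ge0.$$
Integrating the derivative of $\log\det M(u)$ gives $\sum_v\tilde R_v=\log\det M(0)$.

A layer of power $q$ at node $v$ in round $\ell$ has rate $-\log(1-q\varphi_v(\ell))$. This is at most $q\varphi_v(\ell)/(1-\varepsilon)$, because $q\varphi_v\le\Gamma/n_0\le\varepsilon$. Therefore
$$\hat R_v\ge(1-2\varepsilon)\log d.\tag{15}$$

Let $\mathcal T_p$ be the subtree rooted at $p$. Users outside $\mathcal T_p$ do not reach the antennas in $\mathcal T_p$. Let $\psi_p$ be the analogue of $\varphi_p$ for the channel restricted to these antennas. Discarding antennas cannot increase the quadratic forms, so $\psi_p\le\varphi_p$. The restriction of $h_p$ is $\sqrt d\,e_p$, so $\psi_p\le1/(x_p+1/d)$. Define
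$$c_p=\int_0^{L+1}\Big[\frac1{x_p+1/d}-\psi_p\Big]|dx_p|=\log(1+d)-\int_0^{L+1}\psi_p\,|dx_p|\ \ge0.$$
Thus $a_p$ is the loss from using finitely many rounds, and $c_p$ measures the interference from the descendants of $p$.

*Step 3: An inequality for cuts.* Let $\mathcal K$ be a set of nodes that meets every root-to-leaf path exactly once. Put
$$\mathcal T=\bigcup_{p\in\mathcal K}\mathcal T_p,\qquad\mathcal S=(\mathcal V\setminus\mathcal T)\cup\mathcal K.$$
We claim that
$$\sum_{v\in\mathcal S}a_v+\sum_{p\in\mathcal K}c_p\le18\,\varepsilon g\,|\mathcal S|.\tag{16}$$

Subscripts denote principal submatrices. Write $M(0)=UYU^\dagger$, where $Y=dI+U^{-1}(U^{-1})^\dagger$. The rows of $U$ indexed by $\mathcal T$ vanish outside $\mathcal T$. So $M(0)_{\mathcal T}=U_{\mathcal T}Y_{\mathcal T}U_{\mathcal T}^\dagger$, and this matrix is block diagonal over the subtrees. Fischer's inequality for $Y$ and (14) give
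$$\log\det M(0)\le\sum_{p\in\mathcal K}\log\det M(0)_{\mathcal T_p}+|\mathcal V\setminus\mathcal T|\,(\log d+\varepsilon).$$

Restricting the channel to $\mathcal T_p$ can only decrease each $\tilde R_v$ with $v\in\mathcal T_p$, and the restricted values sum to $\log\det M(0)_{\mathcal T_p}$. Hence
$$\sum_{v\in\mathcal T_p\setminus\{p\}}\tilde R_v\ge\log\det M(0)_{\mathcal T_p}-\log(1+d)+c_p.$$
Subtracting these inequalities from the preceding one yields
$$\sum_{v\in\mathcal S}\tilde R_v\le|\mathcal S|(\log d+\varepsilon)-\sum_{p\in\mathcal K}c_p.$$
Now use $\tilde R_v=\hat R_v+a_v$ and (15). Since $2\varepsilon\log d+\varepsilon\le3\varepsilon\log d=18\varepsilon g$, this proves (16).

*Step 4: A path with small losses.* Mark a node $p$ if $c_p\ge g/16$. Also mark it if the sum of $a_v$ from the top of its segment down to $p$ is at least $g/16$.

Suppose that every root-to-leaf path contains a marked node. Let $\mathcal K$ consist of the first marked nodes on these paths. They lie in distinct segments, so the left side of (16) is at least $g|\mathcal K|/16$. The segments that meet $\mathcal S$ form a full binary tree with $|\mathcal K|$ leaves. Thus $|\mathcal S|\le2n|\mathcal K|$, and the right side of (16) is at most
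$$36\,\varepsilon n\,g|\mathcal K|\le0.06\,g|\mathcal K|.$$
This is a contradiction. Fix a root-to-leaf path without marked nodes.

*Step 5: The nodes on this path are decoded in sequence.* Almost every level $z\in(0,1)$ is attained by $x_p$ at a unique non-integer time. We parametrize by these levels and measure them with $dz/z$. The interval $[1/d,b/d]$ has measure $g$. Call a level in this interval, and its time, *good* for $p$ if $z\psi_p\ge\frac14$.

On this interval, $z/(z+1/d)\ge\frac12$. Since $c_p<g/16$, the good levels have measure at least $3g/4$.

Suppose that a child $v$ of $p$ has $x_v\ge1/d$. Keeping only the interference from $v$ gives
$$\psi_p\le d\,\frac{1+dx_v}{1+dx_v(1+b^2)}\le\frac{2d}{b^2}.$$
For $z\le b/d$, this implies $z\psi_p\le2/b<\frac14$. Hence $x_v<1/d$ at every good time of $p$, and all good times of $v$ precede all good times of $p$.

Let $L_p$ be the number of intervals $(\ell,\ell+1)$ that contain a good time of $p$. There are $L+1$ such intervals in all, so
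$$\sum_{p\text{ on the path}}(L_p-1)\le L.\tag{17}$$

*Step 6: Most of these nodes need many rounds.* At a good time $u$ with level $z$, put $y=\log(x_p(\lfloor u\rfloor)/z)$. Monotonicity of $\gamma_p$ gives
$$\frac1{\varphi_p(\lfloor u\rfloor)}\ge\frac1{\varphi_p(u)}+z(e^y-1)\ge\frac1{\varphi_p(u)}+zy.$$
With $\nu=z\varphi_p(u)\ge\frac14$, it follows that
$$z\big[\varphi_p(u)-\varphi_p(\lfloor u\rfloor)\big]\ge\frac{\nu^2y}{1+\nu y}\ge\frac{\min\{y,1\}}{20}.$$
The good levels with $y\le g/(4L_p)$ have measure at most $g/4$. The other good levels have measure at least $g/2$. Hence
$$a_p\ge\frac g{40}\min\Big\{1,\frac g{4L_p}\Big\}.$$

On each segment of the path, $\sum_pa_p<g/16$, so these minima sum to less than $5/2$. At least $n/2$ of them are therefore smaller than $5/n$. Each corresponding node has $L_p>gn/20$, and so $L_p-1\ge gn/40$.

The path contains $D$ segments. By (17),
$$L\ge\frac{Dgn^2}{80}\ge\frac{c_2}{\varepsilon^2}\log\Gamma\,\log N.\qquad∎$$

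## Appendix E: Proof of Theorem 4

All iterates $Q$ belong to $\mathcal P_\varepsilon=(1-\varepsilon)\mathcal P+\varepsilon Q^0\subseteq\mathcal P$, so $Q\succeq\varepsilon Q^0$. Define the residual
$$r_k=\log v_k-\alpha\log s_k-\eta w_k.$$
Call $(w,Q)$ *balanced* if $\|r\|_\infty\le\xi$.

*Step 1: The inner loop produces a balanced pair.* By (11), $s_k\in[\Xi^{-1},\Xi]$. Hence $|\log v_k-\alpha\log s_k|\le r_0$ for all $w$.

The derivative of $\log\sigma$ lies in $[0,1]$. If $w$ changes by a vector $\Delta$, then (12) shows that the change in $\log s_k$ lies in
$$\big[\Delta_k-\max_j\Delta_j,\ \Delta_k-\min_j\Delta_j\big].$$
The update uses $\Delta=\hat r/(\alpha+\eta)$, where $\|\hat r-r\|_\infty\le\alpha\zeta$. The new residual $r_k^+$ therefore differs from $r_k-\hat r_k$ by at most $\alpha\|\Delta\|_\infty$. Thus
$$\|r^+\|_\infty\le\frac\alpha{\alpha+\eta}\|r\|_\infty+2\alpha\zeta.$$
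Initially $\|r\|_\infty\le r_0$. The choices of $I_2$ and $\zeta$ give $\|r\|_\infty\le\xi$ at the end. Throughout the loop, $\|r\|_\infty\le2r_0$, and so $|w_k|\le3r_0/\eta$.

*Step 2: Two comparisons.* Let $(w,Q)$ be balanced. The probabilities $p_k\propto v_ks_k^{1-\alpha}=\mu_ks_ke^{r_k}$ are within a factor $e^{2\xi}$ of $\mu_ks_k/\Lambda$. For any $R\ge0$, the ratio $m(R)/m(s)$ is the mean of order $1-\alpha$ of the numbers $R_k/s_k$ under $p$. It is at most their arithmetic mean, so
$$m(R)\le e^{2\xi}\,m(s)\,\langle\mu,R\rangle/\Lambda.\tag{18}$$

Suppose that $|\log(R_k/s_k)|\le\beta$ for all $k$. The function $\chi(y)=\log\sum_kp_k(R_k/s_k)^y$ then has $0\le\chi''\le\beta^2$. So $\chi(y)/y$, the logarithm of the mean of order $y$, has derivative at most $\beta^2/2$. Comparing the orders $1-\alpha$ and $1$ gives
$$m(R)\ge e^{-2\xi-\alpha\beta^2/2}\,m(s)\,\langle\mu,R\rangle/\Lambda.\tag{19}$$

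*Step 3: An ascent direction.* Suppose that a recorded pair has $m(s)\le e^{-4\varepsilon}m^*$. Let $R^*\in\mathcal C(Q^*)$ be optimum, and put $Q^\varepsilon=(1-\varepsilon)Q^*+\varepsilon Q^0$. Proposition 2 and (18) give
$$\Lambda(w,Q^\varepsilon)\ge(1-\varepsilon)\langle\mu,R^*\rangle\ge(1-\varepsilon)e^{4\varepsilon-2\xi}\Lambda\ge(1+2\varepsilon)\Lambda.$$
By concavity, $\langle G,Q^\varepsilon-Q\rangle\ge2\varepsilon\Lambda$. Also $\langle G,Q\rangle\le\Lambda$, because $\operatorname{tr}(I-M^{-1})\le\log\det M$.

The matrix $Q'$ maximizes $\langle\hat G,\cdot\rangle$ over $\mathcal P_\varepsilon$. Hence $\langle G,Q'\rangle\ge e^{-2\zeta}\langle G,Q^\varepsilon\rangle$, and
$$\langle G,Q'-Q\rangle\ge(2\varepsilon e^{-2\zeta}-2\zeta)\Lambda\ge\varepsilon\Lambda.\tag{20}$$

*Step 4: Progress.* Let $Q^+$ be the next iterate, and put $\delta=\theta\rho/\varepsilon<\frac12$. Since $Q'\preceq(\rho/\varepsilon)Q$,
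$$(1-\delta)Q\preceq Q^+\preceq(1+\delta)Q.\tag{21}$$
Keep $w$ fixed, and let $M^+$ correspond to $Q^+$. The matrix $E=M^{-1/2}(M^+-M)M^{-1/2}$ lies between $\pm\delta(I-M^{-1})$. So $\|E\|\le\delta$ and
$$\|E\|_F^2\le\delta^2\|I-M^{-1}\|_F^2\le\delta^2F(t).$$
We have $\log\det(I+E)\ge\operatorname{tr}E-\|E\|_F^2$. Integrating and using (20) yields
$$\Lambda(w,Q^+)\ge(1+\theta\varepsilon-\delta^2)\Lambda.$$

Let $s^+=s(w,Q^+)$. By (21), $|\log(s_k^+/s_k)|\le3\delta$. So (19) applies to $R=s^+$, and $\langle\mu,s^+\rangle=\Lambda(w,Q^+)$.

Let $(w^+,Q^+)$ be the next recorded pair. Applying (18) at this pair, with item 3 of Proposition 2, gives $m(s^+)\le e^{2\xi}m(s(w^+,Q^+))$. Altogether,
$$\log\frac{m(s(w^+,Q^+))}{m(s(w,Q))}\ge\log(1+\theta\varepsilon-\delta^2)-\frac92\alpha\delta^2-4\xi\ge\frac{\theta\varepsilon}2.$$
Here we used $(1+\alpha)\delta^2=\theta\varepsilon/20$ and $\log(1+y)\ge0.9y$ for $0\le y\le0.1$.

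*Step 5: Termination.* Monotonicity and concavity of $\log\det$ give $\Lambda(w,Q)\le\rho\Lambda(w,Q^0)$ for $Q\in\mathcal P$. Apply (18) at the first recorded pair, together with item 3 of Proposition 2. This shows that no recorded pair has $m(s)$ larger than $e^{2\xi}\rho$ times its initial value.

The increase in Step 4 therefore cannot occur $I_1$ times in succession. So some recorded pair has $m(s)>e^{-4\varepsilon}m^*$, and the returned pair has $m(s)\ge e^{-4\varepsilon-2\zeta}m^*$. Since $\kappa=e^\varepsilon$, item 2 of Proposition 2 gives $m(R(w,Q))\ge e^{-6\varepsilon}m^*$.

If $\rho=1$, then $\mathcal C=\mathcal C(Q^0)$. In that case (18) and Proposition 2 give the conclusion at the first recorded pair.

*Step 6: Computing $\hat s$ and $\hat G$.* We use the following result [18, Theorem 5.1]. Let $\phi$ be analytic in the strip $|\operatorname{Im}t|<1$ and tend uniformly to zero there as $|t|\to\infty$. Suppose that $\int|\phi(t+\mathrm iy)|\,dt\le J$ for all $|y|<1$. Then
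$$\Big|h\sum_{j\in\mathbb Z}\phi(jh)-\int\phi(t)\,dt\Big|\le\frac{2J}{e^{2\pi/h}-1}.$$

For $|y|<1$, direct computation gives
$$\operatorname{Re}x_k(t+\mathrm iy)\ge\tfrac12x_k(t),\qquad|x_k(t+\mathrm iy)|\le\sqrt2\,x_k(t),\qquad|1-x_k(t+\mathrm iy)|\le\sqrt2\,(1-x_k(t)).$$
The Hermitian part of $M(t+\mathrm iy)$ is thus at least $M(t)/2$. This implies
$$|a^\dagger M(t+\mathrm iy)^{-1}a|\le2\,a^\dagger M(t)^{-1}a$$
for every vector $a$.

Let $\phi$ be the integrand of $s_k$, written in the variable $t=w_k+u$, or a quadratic form of the integrand in (7). Then $|\phi(t+\mathrm iy)|\le4\phi(t)$. A mesh $h\le1$ with $1/h=O(\log(1/\zeta))$ therefore gives relative error at most $\zeta/4$.

Since $I/(1+\Gamma)\preceq M(t)^{-1}\preceq I$, the terms with $|t-w_k|>T$ contribute a fraction $O((1+\Gamma)e^{-\eta T})$. This fraction is at most $\zeta/4$ for some $T=O(\eta^{-1}\log((1+\Gamma)/\zeta))$. As $|w_k|\le3r_0/\eta$, one common grid of $\tilde O((1+\alpha)/\varepsilon)$ points serves all users.

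Each grid point costs $O(K\bar N^3)$ operations. Multiplying by $I_2=\tilde O((1+\alpha)/\varepsilon)$ and by $I_1=\tilde O((1+\alpha)\rho^2\varepsilon^{-4})$ gives the stated bounds. ∎
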